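\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\PW}{PW_\pi}
\newcommand{\Il}{I_\lambda}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Data sites for Gaussian recovery]{A characterization of the data sites at which Gaussian interpolation recovers bandlimited functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=(x_j)$ be a separated real sequence, and let $\Il(f)$ be the interpolant to $f$ on $X$ formed from the translates $e^{-\lambda(x-x_j)^2}$. Schlumprecht and Sivakumar proved that $\Il(f)\to f$ in $L_2(\R)$ and uniformly as $\lambda\to0^+$, for every $f$ bandlimited to $[-\pi,\pi]$, provided that $X$ generates a Riesz basis of exponentials. It is shown here that this conclusion holds if and only if
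\[
\sup_{h\ge1,\ a\in\R}\ \frac{e^{2\pi h}}{h}\int_a^{a+h}\prod_j\tanh^2\frac{\pi(x-x_j)}{4h}\,dx<\infty .
\]
The condition is strictly weaker than the frame property and strictly stronger than uniqueness. In particular, the Muckenhoupt condition $A_2$, which describes Riesz bases, may be relaxed to $A_\infty$ in the convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper concerns the recovery of a bandlimited function from scattered samples by interpolation with increasingly flat Gaussians. The subject descends from Schoenberg's work on cardinal splines of high degree, which Lyubarskii and Madych \cite{LM} carried over to irregular data sites. The Gaussian counterpart was obtained by Baxter and Sivakumar \cite{BS} for the integers, and by Schlumprecht and Sivakumar \cite{SS} for Riesz-basis sequences. The theorem of \cite{SS} has since been extended to other kernels by Ledford \cite{Le}, and to several variables by Bailey, Schlumprecht and Sivakumar \cite{BSS} and by Hamm \cite{Ha}. These extensions keep the Riesz-basis hypothesis. For splines, recovery from sufficiently dense sets was proved by Pesenson \cite{Pe}. Our purpose is to determine exactly which data sites on the line permit recovery by Gaussians.

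We first fix terminology. The Fourier transform is $\ft f(\eta)=\int f(x)e^{-i\eta x}dx$, and the \emph{spectrum} of $f$ is the support of $\ft f$. The space $PW_\beta$ consists of the continuous functions in $L_2(\R)$ with spectrum in $[-\beta,\beta]$. Throughout, $X=(x_j)$ is a nonempty \emph{separated} subset of $\R$: there is a $q>0$ with $|x_j-x_k|\ge q$ for $j\ne k$. It is a \emph{uniqueness set} for $PW_\beta$ if no nonzero member of that space vanishes on it. It is a \emph{sampling set} if $\|f\|_2\le C\|f|_X\|_{\ell_2}$ for all $f\in PW_\beta$, that is, if $(e^{ix_j\eta})$ is a frame for $L_2[-\beta,\beta]$. The upper and lower uniform densities are
\[
D^+(X)=\lim_{r\to\infty}\sup_{|J|=r}\frac{\#(X\cap J)}{r},\qquad
D^-(X)=\lim_{r\to\infty}\inf_{|J|=r}\frac{\#(X\cap J)}{r},
\]
where $J$ runs over intervals. Given $\lambda>0$ and $f\in\PW$, there is a unique square-summable sequence $(a_j)$ such that
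\[
\Il(f)(x):=\sum_j a_je^{-\lambda(x-x_j)^2}
\]
agrees with $f$ on $X$. The main theorem of \cite{SS} says that $\Il(f)\to f$ in $L_2(\R)$ and uniformly as $\lambda\to0^+$, if $(e^{ix_j\eta})$ is a Riesz basis for $L_2[-\pi,\pi]$. We prove the following.

\begin{theorem}\label{T:main}
For a separated set $X\subset\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every $f\in\PW$, $\lim_{\lambda\to0^+}\Il(f)=f$ in $L_2(\R)$ and uniformly on $\R$.
\item[(ii)] For every $f\in\PW$, $\lim_{\lambda\to0^+}\Il(f)=f$ in $L_2(\R)$.
\item[(iii)] The operators $\Il:\PW\to L_2(\R)$, $0<\lambda\le1/4$, are uniformly bounded, and $D^+(X)\ge1$.
\item[(iv)] The set $X$ satisfies
\begin{equation}\tag{T}\label{E:T}
\sup_{h\ge1,\ a\in\R}\ \frac{e^{2\pi h}}{h}\int_a^{a+h}\prod_j\tanh^2\frac{\pi(x-x_j)}{4h}\,dx<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Every sampling set for $\PW$ has these properties, by a standard argument (Proposition \ref{P:sampling}), and every set with these properties is a uniqueness set. Neither converse holds. We shall see that recovery fails for the uniqueness set $\{\pm(n-\frac14):n\ge1\}$, and that it holds once the origin is adjoined, although the enlarged set is not a sampling set.

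Several of our tools are familiar. The description of $\Il$ as an orthogonal projection belongs to the theory of native spaces \cite{We}, and estimating the error through its zeros is a classical device (see, for example, \cite{MP}). Products of hyperbolic tangents govern optimal recovery in Hardy spaces of a strip; see \cite{TOS} and the work of Ganelius and Sugihara cited there. In Section \ref{S:5} we use analytic continuation in a frequency shift, in the manner of Combes and Thomas \cite{CT}.

Section \ref{S:2} collects basic facts. Section \ref{S:3} shows that \eqref{E:T} is equivalent to an inequality for functions vanishing on $X$, and that this inequality gives convergence. The main work is the necessity of \eqref{E:T}. In Section \ref{S:4} we show that, for uniformly bounded operators, a failure of recovery at one place and at a frequency below $\pi$ spreads to all places and all large scales, and so forces $D^+(X)<1$. Section \ref{S:5} deals with frequencies near $\pi$ and completes the proof. Section \ref{S:6} contains consequences and examples. The proof of necessity counts zeros of entire functions of one variable, and we make no claim about higher dimensions.

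\section{Notation and basic facts}\label{S:2}

We write $t=1/(4\lambda)$ and always assume that $t\ge1$. The letters $C$ and $c$ denote positive constants which depend only on $X$ and on the bounds assumed in the statement at hand; further dependence is shown by subscripts. A complex variable is written $z=x+iy$.

Let $\cN_t$ be the space of functions $u$ with $\int|\ft u|^2e^{t\eta^2}d\eta<\infty$. For $\xi\ge0$ put
\[
\la u,v\ra_{t,\xi}:=\frac1{2\pi}\int\ft u(\eta)\overline{\ft v(\eta)}\,e^{t(\eta^2-\xi^2)}\,d\eta ,
\]
and let $\|\cdot\|_{t,\xi}$ be the associated norm. For fixed $t$ these inner products are proportional, and we omit $\xi$ when it is $0$. Members of $\cN_t$ are entire, and since $2|y\eta|\le t\eta^2+y^2/t$,
\begin{equation}\label{E:lines}
\|u(\cdot+iy)\|_2\le e^{y^2/(2t)}\|u\|_t .
\end{equation}
Let $\gamma_t(x):=(4\pi t)^{-1/2}e^{-x^2/(4t)}$, so that $\ft{\gamma_t}(\eta)=e^{-t\eta^2}$. Define
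\[
Z_t:=\{u\in\cN_t:u|_X=0\},\qquad
V_t:=\Big\{\sum_j\sigma_j\gamma_t(\cdot-x_j):\sigma\in\ell_2\Big\}.
\]

Put $\Sigma:=\max\{\pi,2\pi/q\}$ and $\ft\sigma(\eta):=\sum_j\sigma_je^{-i\eta x_j}$. Ingham's inequalities \cite{In} state that
\begin{equation}\label{E:Ingham}
c\|\sigma\|_{\ell_2}^2\le\int_J|\ft\sigma|^2\le C\|\sigma\|_{\ell_2}^2
\end{equation}
for every interval $J$ of length $2\Sigma$. Summing over such intervals gives, for every real $\alpha$,
\begin{equation}\label{E:tail}
\int_{|\eta|>2\Sigma}|\ft\sigma(\eta-\alpha)|^2e^{-t\eta^2+2|\eta|}d\eta
\le Ce^{-t}\int_{|\eta|\le\Sigma}|\ft\sigma(\eta-\alpha)|^2e^{-t\eta^2}d\eta .
\end{equation}
We also use the elementary bound $\|u|_X\|_{\ell_2}\le C\|u\|_{W_2^1}$, where $W_2^1$ is the first-order Sobolev space.

\begin{proposition}\label{P:proj}
The space $\cN_t$ is the orthogonal sum of $V_t$ and $Z_t$. Let $Q_t$ and $P_t$ be the respective projections. Then $Q_tf=\Il(f)$ for $f\in\PW$, and
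\begin{equation}\label{E:crude}
\|Q_tu\|_t^2=\la\bA_t^{-1}(u|_X),u|_X\ra_{\ell_2}\le Ce^{t\Sigma^2}\|u|_X\|_{\ell_2}^2,\qquad u\in\cN_t,
\end{equation}
where $\bA_t:=(\gamma_t(x_j-x_k))_{j,k}$.
\end{proposition}

\begin{proof}
If $s=\sum\sigma_j\gamma_t(\cdot-x_j)$, then $\ft s=e^{-t\eta^2}\ft\sigma$. Hence $\la u,s\ra_t=\sum u(x_j)\overline{\sigma_j}$, and
\[
\|s\|_t^2=\la\bA_t\sigma,\sigma\ra_{\ell_2}=\frac1{2\pi}\int|\ft\sigma|^2e^{-t\eta^2}d\eta .
\]
By \eqref{E:Ingham} this quantity lies between $ce^{-t\Sigma^2}\|\sigma\|_{\ell_2}^2$ and $C\|\sigma\|_{\ell_2}^2$. So $V_t$ is closed, $V_t^\perp=Z_t$, and $\bA_t$ is invertible. The function $Q_tu$ agrees with $u$ on $X$, so its coefficient sequence is $\bA_t^{-1}(u|_X)$.
\end{proof}

\begin{proposition}\label{P:sampling}
Let $X$ be a sampling set for $PW_\beta$, where $0<\beta\le\pi$. Then $\|u\|_2\le C\|u\|_{t,\beta}$ for all $t\ge1$ and $u\in Z_t$.
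\end{proposition}

\begin{proof}
Write $u=u_1+u_2$, where $\ft{u_1}$ is the restriction of $\ft u$ to $[-\beta,\beta]$. Then $\|u_2\|_{W_2^1}\le C\|u\|_{t,\beta}$, and
$\|u_1\|_2\le C\|u_1|_X\|_{\ell_2}=C\|u_2|_X\|_{\ell_2}\le C\|u_2\|_{W_2^1}$.
\end{proof}

\section{Convergence of $\Il$}\label{S:3}

The link between the four statements of Theorem \ref{T:main} is the following condition: there is a constant $\Lambda$ such that
\begin{equation}\tag{Z}\label{E:Z}
\|u\|_2\le\Lambda\|u\|_{t,\pi}\qquad\text{for all $t\ge1$ and $u\in Z_t$.}
\end{equation}

Let $H^2_h$ be the Hardy space of the strip $|y|<h$. It consists of the functions $v$ for which
\[
\|v\|_{H^2_h}^2:=\|v(\cdot+ih)\|_2^2+\|v(\cdot-ih)\|_2^2=\frac1\pi\int|\ft v(\eta)|^2\cosh(2h\eta)\,d\eta
\]
is finite. The Blaschke product of this strip with zero set $X$ is
\[
B_h(z):=\prod_j\varepsilon_j\tanh\frac{\pi(z-x_j)}{4h},
\]
where $\varepsilon_j=1$ if $x_j\le0$ and $\varepsilon_j=-1$ otherwise. The product converges for $|y|<2h$, and $|B_h|=1$ on the lines $y=\pm h$. Multiplication by $B_h$ maps $H^2_h$ isometrically onto the subspace of functions vanishing on $X$.

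\begin{theorem}\label{T:TZ}
Conditions \eqref{E:T} and \eqref{E:Z} are equivalent.
\end{theorem}

\begin{proof}
Assume \eqref{E:T}, let $u\in Z_t$, and take $h=\pi t$. Write $u=B_h\psi$ with $\psi\in H^2_h$. We have
\[
\sum_{n\in\Z}h\sup_{[nh,(n+1)h]}|\psi|^2\le2\|\psi\|_2^2+h^2\|\psi'\|_2^2\le C\|\psi\|_{H^2_h}^2 .
\]
So \eqref{E:T} and \eqref{E:lines} give
$\|u\|_2^2\le Ce^{-2\pi h}\|u\|_{H^2_h}^2\le Ce^{-\pi^2t}\|u\|_t^2$, which is \eqref{E:Z}.

Conversely, assume \eqref{E:Z}, and let $h=\Sigma^2t$ with $t\ge1$. Let $v\in H^2_h$ vanish on $X$, and put
\[
N^2:=\frac1{2\pi}\int|\ft v|^2e^{2h(|\eta|-\pi)}d\eta\le e^{-2\pi h}\|v\|_{H^2_h}^2 .
\]
Write $v=v_1+v_2$, where $\ft{v_1}$ is the restriction of $\ft v$ to $[-2\pi,2\pi]$. Then $\|v_2\|_{W_2^1}\le Ce^{-\pi h}N$. As $v_1=-v_2$ on $X$, \eqref{E:crude} gives $\|Q_tv_1\|_2\le\|Q_tv_1\|_t\le CN$. Applying \eqref{E:Z} to $P_tv_1$, we obtain
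\begin{equation}\label{E:absorb}
\|v\|_2\le\Lambda\|v_1\|_{t,\pi}+CN .
\end{equation}
For every $\epsilon\in(0,1)$ there is a $C_\epsilon$, independent of $t$, such that
\[
e^{t(\eta^2-\pi^2)}\le\epsilon+C_\epsilon e^{2h(|\eta|-\pi)},\qquad|\eta|\le2\pi .
\]
Indeed, for $|\eta|\ge\pi$ this follows from $2h\ge3\pi t$. For $|\eta|<\pi$ the left side is at most $\epsilon$ unless $\pi t(\pi-|\eta|)\le\log(1/\epsilon)$, and in that case $e^{2h(|\eta|-\pi)}\ge\epsilon^{2\Sigma^2/\pi}$. Thus $\|v_1\|_{t,\pi}^2\le\epsilon\|v\|_2^2+C_\epsilon N^2$. With $\epsilon\Lambda^2\le1/4$, \eqref{E:absorb} yields $\|v\|_2\le CN$.

Now take $v(z)=B_h(z)\sech\frac{\pi(z-a)}{4h}$. Its squared norm in $H^2_h$ is a fixed multiple of $h$, so $\int_a^{a+h}|B_h|^2\le Che^{-2\pi h}$ for $h\ge\Sigma^2$. For $1\le h\le\Sigma^2$ it suffices to note that $|B_h|\le1$ on $\R$.
\end{proof}

\begin{theorem}\label{T:conv}
If \eqref{E:Z} holds, then for $f\in\PW$ and $0<\lambda\le1/4$,
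\[
\|f-\Il(f)\|_2+\|f-\Il(f)\|_\infty\le C\Big(\int_{-\pi}^\pi|\ft f(\eta)|^2e^{-(\pi^2-\eta^2)/(4\lambda)}d\eta\Big)^{1/2}.
\]
\end{theorem}

\begin{proof}
The error $u=P_tf$ satisfies $\|u\|_2\le\Lambda\|u\|_{t,\pi}\le\Lambda\|f\|_{t,\pi}$. Splitting $\int|\ft u|$ at $|\eta|=\pi$ and using the Cauchy--Schwarz inequality gives $\|u\|_\infty\le C\|u\|_2+C\|u\|_{t,\pi}$.
\end{proof}

By dominated convergence, these two theorems show that (iv) implies (i) in Theorem \ref{T:main}, and (i) trivially implies (ii).

Assume (ii). Since $\|Q_tf\|_2\le e^{\pi^2t/2}\|f\|_2$, the operators are uniformly bounded on bounded ranges of $t$. The Uniform Boundedness Principle then bounds them for all $t\ge1$. If $D^+(X)<1$, then $X$ with one point adjoined is an interpolating set for $\PW$, by the theorem of Kahane and Beurling (see \cite{Se}). Some nonzero $f\in\PW$ then vanishes on $X$, and $\Il(f)=0$, contrary to (ii). So (ii) implies (iii). It remains to show that (iii) implies \eqref{E:Z}.

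\section{Consequences of uniform boundedness}\label{S:4}

In this section and the next we assume (iii). Thus $D^+(X)\ge1$, and there is a constant $M_0$ such that
\begin{equation}\label{E:bdd}
\|P_tf\|_2,\ \|Q_tf\|_2\le M_0\|f\|_2,\qquad f\in\PW,\ t\ge1 .
\end{equation}
The goal of this section is the doubling inequality of Theorem \ref{T:doubling}.

Let $\pi/8\le\xi\le\pi$ and put $h:=\xi t$. Define
\[
\omega(\eta)=\omega_{t,\xi}(\eta):=\max\{1,e^{t(\eta^2-\xi^2)}\},\qquad
[u]_{t,\xi}^2:=\frac1{2\pi t}\int|\ft u|^2\omega\,d\eta .
\]
For $|y|\le h$ we have $e^{2|y|(|\eta|-\xi)}\le\omega(\eta)$, whence
\begin{equation}\label{E:type}
\|u(\cdot+iy)\|_2^2\le t\,e^{2\xi|y|}[u]_{t,\xi}^2,\qquad|y|\le h .
\end{equation}
By a \emph{$K$-witness at $(a,\xi,t)$}, where $K\ge1$ and $a\in\R$, we mean a function $u\in Z_t$, real on $\R$, such that $[u]_{t,\xi}\le1$ and
\[
|u(x_0+ih/2)|\ge K^{-1}e^{\xi h/2}\quad\text{for some real $x_0$ with $|x_0-a|\le Kt$.}
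\]
Informally, a witness vanishes on $X$ and behaves near $a$ like a wave of frequency $\xi$. The first lemma counts its zeros. Fix a smooth function $\chi$ on the plane, supported in $|z|<1/32$, with $0\le\chi\le1$ and $c_0:=\int_\R\chi(x)dx>0$. Put $\chi_{b,\tau}(z):=\chi((z-b)/\tau)$.

\begin{lemma}\label{L:count}
Let $u$ be a $K$-witness at $(a,\xi,t)$.
\begin{enumerate}
\item[(a)] If $y\in[0,h/4]\cup[3h/4,h]$, then
\[
\int_\R\big|\log|u(x+iy)|-\xi y\big|\,e^{-11|x-a|/t}\,dx\le C_Kt .
\]
\item[(b)] If $|b-a|\le t$ and $t/2\le\tau\le2t$, then, counting multiplicities,
\[
\Big|\sum_{u(z)=0}\chi_{b,\tau}(z)-\frac{c_0\tau\xi}{\pi}\Big|\le C_K .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $U(z):=e^{i\xi z}u(z)$ is bounded for $0\le y\le h$, and by \eqref{E:type} its squared $L_2$-norm on each horizontal line in this strip is at most $t$. Use the strip between the heights $y$ and $h$ if $y\le h/4$, and the strip between $0$ and $y$ otherwise. Its width is at least $3h/4$, and $z_0=x_0+ih/2$ is at least $h/4$ away from both sides. As $4\pi/(3h)<11/t$, the Poisson kernel at $z_0$ lies between $ct^{-1}e^{-11|x-x_0|/t}$ and $Ct^{-1}$ on each side. The Poisson integral of $\log^+|U|\le|U|^2$ is therefore at most $C$. That of $\log|U|$ is at least $\log|U(z_0)|\ge-\log K$. This proves (a).

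(b) Let $W:=\log|u|-\xi|y|$, an even function of $y$. Green's formula shows that the difference in (b) equals $\frac1{2\pi}\iint W\Delta\chi_{b,\tau}$. The support of $\chi_{b,\tau}$ lies in $|y|\le t/16\le h/4$, and $|\Delta\chi_{b,\tau}|\le Ct^{-2}$. Now apply (a).
\end{proof}

We test the interpolation operator on certain wave packets. Let $\phi(z):=\exp(-\cosh16z)$, and note that
\begin{equation}\label{E:phi}
|\phi(x+iy)|\le\exp(-\tfrac12\cosh16x),\qquad|y|\le1/16 .
\end{equation}
Fix $L_0\ge1$ with $\int_{|\nu|>L_0}|\ft\phi|^2\le10^{-2}\int|\ft\phi|^2$. Call $(a,\xi,t)$ \emph{admissible} if $t\ge8L_0/\pi$ and $\pi/8\le\xi\le\pi-L_0/t$. For such a triple define $F$ and $f$ by
\[
\ft F(\eta):=t\,\ft\phi(\nu)\,e^{-ia\nu/t}\,e^{-t(\eta^2-\xi^2)/2},\qquad
\ft f:=\ft F\,\mathbf 1_{\{|\nu|\le L_0\}},\qquad\nu:=t(\eta+\xi).
\]
The spectrum of $f$ lies in $[-\pi,0]$, and
\begin{equation}\label{E:Ff}
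\|F\|_{t,\xi}^2=t\|\phi\|_2^2,\qquad\|F-f\|_{t,\xi}\le\tfrac19\|f\|_{t,\xi}.
\end{equation}
Since $t(\eta^2-\xi^2)=\nu^2/t-2\xi\nu$, Fourier inversion gives
\begin{equation}\label{E:F}
F(z)=e^{-i\xi z}\int_\R\phi\Big(\frac{z-a-ih}{t}-\varrho\Big)\gamma_{1/(2t)}(\varrho)\,d\varrho,\qquad|y-h|\le t/16 .
\end{equation}
On the spectrum of $f$ we have $|t(\eta^2-\xi^2)|\le2\pi L_0$. So $\|f\|_2\le C\sqrt t$, and \eqref{E:bdd} and Proposition \ref{P:proj} yield
\begin{equation}\label{E:PQ}
[P_tf]_{t,\xi}\le C,\qquad[Q_tf]_{t,\xi}\le C .
\end{equation}
Finally, put
\[
p(a,\xi,t):=\|Q_tf\|_t/\|f\|_t .
\]
This is a continuous function of the admissible triple, by the identity in \eqref{E:crude} and the norm continuity of $t\mapsto\bA_t$.

\begin{lemma}\label{L:exist}
There is a $K_0$ such that every admissible triple with $p(a,\xi,t)\le1/2$ has a $K_0$-witness.
\end{lemma}

\begin{proof}
Let $u=P_tf$ and $U(z)=e^{i\xi z}u(z)$. Then $\la u,f\ra_{t,\xi}=\|u\|_{t,\xi}^2\ge\frac34\|f\|_{t,\xi}^2\ge ct$. By Plancherel's theorem,
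\[
\la u,f\ra_{t,\xi}=\int U(x+ih/2)\,\overline{k\Big(\frac{x-a}t\Big)}\,dx,\qquad
\ft k(\nu):=\ft\phi(\nu)e^{\nu^2/(2t)-\xi\nu/2}\mathbf 1_{\{|\nu|\le L_0\}} .
\]
As $\xi$ and $t$ vary, the functions $k$ form a relatively compact subset of $L_2(\R)$. Also $\|U(\cdot+ih/2)\|_2\le C\sqrt t$, by \eqref{E:type} and \eqref{E:PQ}. So there is a fixed $R$ for which the range $|x-a|>Rt$ contributes at most $ct/2$ to the integral. Hence $|U(x_0+ih/2)|\ge c$ for some $x_0$ with $|x_0-a|\le Rt$.

Write $u=u_1+iu_2$ with $u_1,u_2$ real on $\R$. Both belong to $Z_t$, and $[u_1]_{t,\xi},[u_2]_{t,\xi}\le C$. A fixed multiple of one of them is the required witness.
\end{proof}

The next lemma is a partial converse, and it is the key step. The \emph{surplus zeros} of a nonzero $u\in Z_t$ are its zeros, counted with multiplicity, after the multiplicity of each $x_j$ has been reduced by one.

\begin{lemma}\label{L:key}
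For every $K$ there is an $N$ with the following property. Let $u$ be a $K$-witness at $(a,\xi,t)$, where $t\ge N$, and let $(a,\xi',t)$ be admissible, with $0\le\xi'-\xi\le1/32$. Suppose that $(\xi'-\xi)t\ge N$, or that $u$ has at least $N$ surplus zeros in the disc $|z-a|<t/32$. Then $p(a,\xi',t)<1/2$.
\end{lemma}

\begin{proof}
Let $F$ and $f$ be the functions attached to $(a,\xi',t)$, and let $s:=Q_tf$. We keep the notation $h=\xi t$ and $\omega=\omega_{t,\xi}$. Let $n$ be the number of surplus zeros of $u$ in the disc. Write $\ft s=e^{-t(\eta^2-\xi'^2)}\ft\sigma$ with $\sigma\in\ell_2$, and define
\[
m(z):=\sum_j\frac{\overline{\sigma_j}}{z-x_j},\qquad d:=\tfrac12t(\xi'^2-\xi^2),\qquad\Psi:=e^d\,u\,m .
\]
The function $\Psi$ is entire and vanishes at the surplus zeros of $u$.

\smallskip
\emph{Step 1: a bound for $\Psi$.} Since $u(x_j)=0$,
\[
u(z)m(z)=\sum_j\overline{\sigma_j}\,\frac{u(z)-u(x_j)}{z-x_j}
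=\frac i{2\pi}\int_\R\ft u(\eta)\int_0^\eta\overline{\ft\sigma(\zeta)}\,e^{i(\eta-\zeta)z}\,d\zeta\,d\eta .
\]
This is immediate for finitely supported $\sigma$, and extends to $\ell_2$ by continuity. Put
\[
\alpha_1:=\omega^{1/2}|\ft u|,\qquad\alpha_2:=\omega_{t,\xi'}^{1/2}|\ft s|,\qquad
\mu(\zeta):=\min\{e^{t(\zeta^2-\xi^2)},e^{t(\zeta^2-\xi^2)/2}\}.
\]
Then $e^d|\ft\sigma|\le\mu\alpha_2$, and $\|\alpha_1\|_2,\|\alpha_2\|_2\le C\sqrt t$ by \eqref{E:PQ}. Moreover
\[
\omega(\eta)^{-1/2}\mu(\zeta)\le e^{-h(\eta-\zeta)},\qquad0\le\zeta\le\eta .
\]
One checks this in the three cases $\eta\le\xi$, $\zeta\le\xi\le\eta$ and $\xi\le\zeta$, using $t(\xi^2-\zeta^2)\ge h(\xi-\zeta)$ for $0\le\zeta\le\xi$, and $t(\eta^2-\zeta^2)\ge2h(\eta-\zeta)$ for $\xi\le\zeta\le\eta$. Negative frequencies are symmetric. Young's convolution inequality now gives $|\Psi(z)|\le Ct/(h-|y|)$ for $|y|<h$.

In particular $|\Psi|\le C$ in the strip $|y|<h-t/128$. Dividing by the Blaschke factors of this strip at the $n$ zeros, we get
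\begin{equation}\label{E:Psi}
|\Psi(z)|\le C\rho(r)^n\qquad\text{if $|y|\le h-t/64$ and $|x-a|\le rt$.}
\end{equation}
Here $\rho(r)<1$ depends only on $r$, by scaling and because $\xi$ stays in $[\pi/8,\pi]$.

\smallskip
\emph{Step 2: bounds for $m$.} Let $y_1:=h-t/32$ and $z=a+rt+iy_1$, where $r\in\R$. The disc with centre $z$ and radius $t/64$ lies between the heights $3h/4$ and $h-t/64$. In this disc the function
\[
d+\log|m|+\xi y=\log|\Psi|-(\log|u|-\xi y)
\]
is subharmonic. We bound its value at $z$ by its mean over the disc, using \eqref{E:Psi} and Lemma \ref{L:count}(a). Since $(\xi'-\xi)y_1-d\le-(\xi'-\xi)t/32$, the result is
\begin{equation}\label{E:m1}
|m(z)|e^{\xi'y_1}\le Ce^{-(\xi'-\xi)t/32}\rho(|r|+1)^n\exp(C_Ke^{11|r|}).
\end{equation}
We also need a crude bound. By \eqref{E:Ingham}, $\|\sigma\|_{\ell_2}^2\le Ce^{t\Sigma^2}\|s\|_{t,\xi'}^2\le Cte^{t\Sigma^2}$. So there is a constant $C_1$ with
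\begin{equation}\label{E:m2}
|m(z)|e^{\xi'y_1}\le Ce^{C_1t}.
\end{equation}

\smallskip
\emph{Step 3: integration against $F$.} Formula \eqref{E:F}, for the triple $(a,\xi',t)$, applies on the line $y=y_1$, because $0\le\xi't-y_1\le t/16$. Split its integral at $|\varrho|=M$, where $M^2/2=C_1+1$. By \eqref{E:phi}, the part with $|\varrho|\le M$ is at most $\exp(-\frac14e^{16(|r|-M)})$ in modulus. The other part has norm at most $Ce^{-tM^2/2}$ in $L_1(dr)$. We combine the first part with \eqref{E:m1} and the second with \eqref{E:m2}, and obtain
\begin{equation}\label{E:Fm}
\frac1t\int_\R|(Fm)(x+iy_1)|\,dx\le C\epsilon_K(n)e^{-(\xi'-\xi)t/32}+Ce^{-t},
\end{equation}
where
\[
\epsilon_K(n):=\int_\R\rho(|r|+1)^n\exp\big(C_Ke^{11|r|}-\tfrac14e^{16(|r|-M)}\big)\,dr .
\]
This sequence is bounded, and it tends to $0$ by dominated convergence.

\smallskip
\emph{Step 4: conclusion.} For $y>0$ we have $m(z)=-i\int_{-\infty}^0\overline{\ft\sigma(\eta)}e^{-i\eta z}d\eta$. Let $F^-$ be the function whose transform is $\ft F\,\mathbf 1_{(-\infty,0)}$. By Plancherel's theorem,
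\[
\la F^-,s\ra_{t,\xi'}=\frac1{2\pi}\int_{-\infty}^0\ft F\,\overline{\ft\sigma}\,d\eta=\frac i{2\pi}\int_\R(Fm)(x+iy_1)\,dx .
\]
In the norm $\|\cdot\|_{t,\xi'}$ we have $\|F^--f\|\le\|F-f\|\le\|f\|/9$, so
\[
\|s\|^2=\la f,s\ra\le|\la F^-,s\ra|+\tfrac19\|f\|\,\|s\| .
\]
Divide by $\|f\|^2\ge ct$ and use \eqref{E:Fm}. If $N$ is large enough, either hypothesis gives $p^2\le\frac18+\frac19p$ for $p=p(a,\xi',t)$. Hence $p<1/2$.
\end{proof}

We can now propagate a witness in space and in scale.

\begin{proposition}\label{P:nowitness}
For every $K$ there are $L_1,t_1\ge1$ such that there is no $K$-witness at $(a,\xi,t)$ when $t\ge t_1$ and $\pi/8\le\xi\le\pi-L_1/t$.
\end{proposition}

\begin{proof}
We may assume that $K\ge K_0$. Take $C_K$ from Lemma \ref{L:count}(b) and $N$ from Lemma \ref{L:key}. Choose $L\ge N$ with $c_0L/(2\pi)-2C_K\ge N$, and put
\[
t_1:=\max\{32L,\,16L_0/\pi\},\qquad L_1:=3L+2L_0 .
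\]

\emph{Claim.} Let $u$ be a $K$-witness at $(a,\xi,t)$, where $t\ge t_1$ and $\xi':=\xi+L/t\le\pi-2L_0/t$. Then there is a $K$-witness at $(b,\xi',\tau)$ whenever $|b-a|\le t$ and $t/2\le\tau\le2t$.

All these triples are admissible, so by Lemma \ref{L:exist} it suffices to show that $p(b,\xi',\tau)<1/2$ on this rectangle. Lemma \ref{L:key} gives the inequality at $(b,\tau)=(a,t)$. If it fails somewhere, then by continuity $p(b,\xi',\tau)=1/2$ at some point of the rectangle. Let $v$ be a $K$-witness at that triple. Lemma \ref{L:count}(b), applied to $u$ and to $v$, gives
\[
\sum_j\chi_{b,\tau}(x_j)\le\frac{c_0\tau\xi}\pi+C_K,\qquad
\sum_{v(z)=0}\chi_{b,\tau}(z)\ge\frac{c_0\tau\xi'}\pi-C_K .
\]
So $v$ has at least $c_0L/(2\pi)-2C_K\ge N$ surplus zeros in $|z-b|<\tau/32$. Lemma \ref{L:key}, applied to $v$ with no change of frequency, gives $p(b,\xi',\tau)<1/2$. This contradiction proves the claim.

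Now suppose that there is a $K$-witness at $(a,\xi,t)$ with $t\ge t_1$ and $\xi\le\pi-L_1/t$. Let $b\in\R$ and $n\ge0$, and choose $k>n$ with $2^kt\ge|b-a|$. Apply the claim $k$ times with centre $a$, doubling the scale each time. Then apply it $k-n$ more times, halving the scale each time and moving the centre to $b$ at the first of these steps. The frequency increases in total by at most $3L/t$. It thus never exceeds
\[
\xi^*:=\xi+3L/t\le\pi-2L_0/t,
\]
so every step is legitimate. We arrive at a $K$-witness with centre $b$, scale $\tau=2^nt$ and frequency at most $\xi^*$. By Lemma \ref{L:count}(b),
\[
\sum_j\chi_{b,\tau}(x_j)\le\frac{c_0\tau\xi^*}\pi+C_K\qquad\text{for every }b\in\R .
\]
Integrating in $b$ over long intervals gives $D^+(X)\le\xi^*/\pi+C_K/(c_0\tau)$. Letting $n\to\infty$, we get $D^+(X)<1$, contrary to assumption.
\end{proof}

\begin{theorem}\label{T:doubling}
There are constants $D_0$ and $t_2$ such that
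\[
\|u\|_{t,\pi}\le D_0\|u\|_{2t,\pi},\qquad t\ge t_2,\ u\in Z_{2t}.
\]
\end{theorem}

\begin{proof}
Let $\xi_k:=\pi/8+k/t$, for those $k\ge0$ with $\xi_k+1/t\le\pi$. Let $\Pi_k$ be the projection onto the frequencies $\xi_k\le|\eta|<\xi_k+1/t$. Operator norms below are taken in $\cN_t$, where $P_t$ and the $\Pi_k$ are orthogonal projections.

If $l\le k$ and $f=\Pi_kf$, then \eqref{E:bdd} gives
\[
\|\Pi_lP_tf\|_t\le M_0e^{t(\xi_l+1/t)^2/2}\|f\|_2\le M_0e^{\pi-\pi(k-l)/8}\|f\|_t .
\]
Taking adjoints, we find that
\begin{equation}\label{E:offdiag}
\|\Pi_lP_t\Pi_k\|\le M_0e^{\pi-\pi|k-l|/8}\qquad\text{for all $k,l$.}
\end{equation}
Fix $\delta>0$ so small that $\sum_{n\in\Z}\min\{\delta,M_0e^{\pi-\pi|n|/8}\}\le1/4$.

\smallskip
\emph{Step 1.} We show that there is a $K$, independent of $t$ and $k$, such that $\|\Pi_kP_t\Pi_k\|>\delta$ implies the existence of a $K$-witness at $(b,\xi_k,t)$ for some $b$.

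Write $\xi=\xi_k$. The operator commutes with complex conjugation. So there is a real $f=\Pi_kf$ with $\|f\|_2=1$ such that $u=P_tf$ satisfies $\|\Pi_ku\|_2\ge c$. Since $u$ is real, it follows that $\|u(\cdot+ih/2)\|_2^2\ge ce^{\xi h}$. We also have
\[
\int|\ft u|^2\omega\,e^{2|\eta|}d\eta\le C .
\]
For $|\eta|\le2\Sigma$ this follows from $\|u\|_2\le M_0$ and $\|u\|_{t,\xi}\le C$. For $|\eta|>2\Sigma$ we have $\ft u=-\ft{Q_tf}$, and \eqref{E:tail} applies.

Now localize $u$ by setting
\[
u_b(z):=u(z)\,\frac{\sin((z-b)/t)}{(z-b)/t},\qquad
\ft{u_b}(\eta)=\frac t2\int_{-1/t}^{1/t}\ft u(\eta-\zeta)e^{-ib\zeta}d\zeta .
\]
We have $\omega(\eta+\zeta)\le\omega(\eta)e^{2|\eta|+1}$ for $|\zeta|\le1/t$. So Plancherel's theorem in the variable $b$ gives $\int[u_b]_{t,\xi}^2\,db\le C$. On the other hand $|u_b(b+ih/2)|\ge|u(b+ih/2)|$, so that $\int|u_b(b+ih/2)|^2db\ge ce^{\xi h}$. Hence $|u_b(b+ih/2)|^2>ce^{\xi h}[u_b]_{t,\xi}^2$ for some $b$, and $u_b/[u_b]_{t,\xi}$ is the required witness.

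\smallskip
\emph{Step 2.} Take $L_1$ and $t_1$ from Proposition \ref{P:nowitness} for this $K$, and let $t\ge t_1$. Let $\Pi$ be the sum of the $\Pi_k$ with $\xi_k\le\pi-L_1/t$. For such $k$ and $l$, Step 1 gives
\[
\|\Pi_lP_t\Pi_k\|\le\|P_t\Pi_l\|\,\|P_t\Pi_k\|\le\delta .
\]
Together with \eqref{E:offdiag} and the choice of $\delta$, this yields $\|\Pi P_t\Pi\|\le1/4$. That is,
\begin{equation}\label{E:mid}
\|\Pi P_t\|=\|P_t\Pi\|\le1/2 .
\end{equation}

\smallskip
\emph{Step 3.} We turn to the frequencies below $\pi/8$. Fix one $t\ge t_1$ with $\pi-L_1/t\ge3\pi/4$. If $g\in PW_{\pi/4}$, then $f=e^{i\pi x/2}g$ satisfies $\Pi f=f$. By \eqref{E:mid} and \eqref{E:crude},
\[
\|g\|_2\le\|f\|_t\le2\|Q_tf\|_t\le C\|g|_X\|_{\ell_2}.
\]
Thus $X$ is a sampling set for $PW_{\pi/4}$. By Proposition \ref{P:sampling}, for any $t\ge1$ and $u\in Z_t$, the part of $u$ with frequencies $|\eta|\le\pi/8$ has $\cN_t$-norm at most
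\[
e^{t(\pi/8)^2/2}\|u\|_2\le Ce^{-t((\pi/4)^2-(\pi/8)^2)/2}\|u\|_t .
\]
For large $t$ this is at most $\frac12\|u\|_t$. Combining this with \eqref{E:mid}, we see that the frequencies $|\eta|\le\pi-L_1/t$ carry at most half of $\|u\|_t^2$. At all other frequencies $e^{t(\eta^2-\pi^2)}\ge e^{-2\pi L_1}$. Therefore $\|u\|_{t,\pi}^2\le2e^{2\pi L_1}\|u\|_{2t,\pi}^2$ for $u\in Z_{2t}$.
\end{proof}

\section{Completion of the proof}\label{S:5}

We continue to assume (iii). Define
\[
\Lambda(t):=\sup\{\|u\|_2:u\in Z_t,\ \|u\|_{t,\pi}\le1\},
\]
and note that $\Lambda(t)\le e^{\pi^2t/2}$. We have to show that $\Lambda$ is bounded on $[1,\infty)$. The following lemma carries the bound \eqref{E:bdd}, in a weakened form, a little way beyond the band.

\begin{lemma}\label{L:edge}
For every $R\ge1$ there are $C_R$, $t_R$ and $\vartheta\in(0,1)$ such that
\[
\|P_tg\|_2\le C_R(1+\Lambda(t))^{1-\vartheta}\|g\|_2
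\]
whenever $t\ge t_R$ and $g\in L_2(\R)$ has spectrum in $\{\eta:||\eta|-\pi|\le R/t\}$.
\end{lemma}

\begin{proof}
By splitting $g$ and conjugating, we may assume that its spectrum lies in $[\pi-R/t,\pi+R/t]$. Let $\|g\|_2=1$. Let $\zeta=\alpha+i\beta$ range over the rectangle
\[
|\alpha|\le3R/t,\qquad|\beta|\le1/(4\Sigma t).
\]
The kernel $\gamma^\zeta(x):=e^{-i\zeta x}\gamma_t(x)$ has Fourier transform
\[
e^{-t(\eta+\zeta)^2}=e^{t\beta^2}e^{-t(\eta+\alpha)^2}e^{-2it\beta(\eta+\alpha)} .
\]
The matrix $\bA(\zeta):=(\gamma^\zeta(x_j-x_k))$ is a bounded operator on $\ell_2$ which depends analytically on $\zeta$. We have $\cos(2t\beta(\eta+\alpha))\ge1/2$ for $|\eta+\alpha|\le2\Sigma$. So for large $t$, \eqref{E:tail} gives
\begin{equation}\label{E:accretive}
\re\la\bA(\zeta)\sigma,\sigma\ra_{\ell_2}\ge\tfrac14E(\sigma),\qquad
E(\sigma):=\frac1{2\pi}\int|\ft\sigma(\eta)|^2e^{-t(\eta+\alpha)^2}d\eta .
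\end{equation}
By \eqref{E:Ingham}, $\bA(\zeta)$ is invertible. Put
\[
\sigma:=\bA(\zeta)^{-1}(g|_X),\qquad s_\zeta:=\sum_k\sigma_k\gamma^\zeta(\cdot-x_k),\qquad u_\zeta:=g-s_\zeta .
\]
Then $\zeta\mapsto u_\zeta$ is an analytic function with values in $L_2(\R)$, and $u_\zeta$ vanishes on $X$. By \eqref{E:accretive},
\[
\tfrac14E(\sigma)\le\Big|\sum_jg(x_j)\overline{\sigma_j}\Big|=\frac1{2\pi}\Big|\int\ft g\,\overline{\ft\sigma}\,d\eta\Big|\le E(\sigma)^{1/2}\|e^{i\alpha x}g\|_t .
\]
Also $\|e^{i\alpha x}s_\zeta\|_t^2=e^{2t\beta^2}E(\sigma)$. Hence $e^{i\alpha x}u_\zeta\in Z_t$, and
\[
\|e^{i\alpha x}u_\zeta\|_{t,\pi}\le C\|e^{i\alpha x}g\|_{t,\pi}\le C_R .
\]
It follows that $\|u_\zeta\|_2\le C_R\Lambda(t)$ throughout the rectangle.

For real $\zeta$ we have $e^{i\zeta x}s_\zeta\in V_t$, so $e^{i\zeta x}u_\zeta=P_t(e^{i\zeta x}g)$. If $-2R/t\le\zeta\le-R/t$ and $t$ is large, then $e^{i\zeta x}g\in\PW$, and \eqref{E:bdd} gives $\|u_\zeta\|_2\le M_0$. Apply the two-constants theorem to the subharmonic function $\log\|u_\zeta\|_2$, in the rectangle slit along this segment. The harmonic measure $\vartheta$ of the slit at $\zeta=0$ does not depend on $t$, by scaling. As $u_0=P_tg$, the lemma follows.
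\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Section \ref{S:3}, it remains only to show that (iii) makes $\Lambda$ bounded. Suppose that it is not. Then there are arbitrarily large $T$, with $\Lambda(T)$ arbitrarily large, such that $\Lambda(\tau)\le2\Lambda(T)$ for $1\le\tau\le T$. For such a $T$ put $t=T/2$, and choose $u\in Z_T$ with
\[
\|u\|_{2t,\pi}=1,\qquad\|u\|_2\ge\Lambda(T)/2 .
\]
Theorem \ref{T:doubling} gives $\|u\|_{t,\pi}\le D_0$ and $\|u\|_{t/2,\pi}\le D_0^2$.

Fix $R\ge1$ with $(1+D_0^4)e^{-R}\le1/64$, and let $g$ be the part of $u$ with frequencies $||\eta|-\pi|\le R/t$. Then $\|g\|_2\le e^{\pi R}D_0$. The weight $e^{t(\eta^2-\pi^2)}$ is at most $e^{-R}e^{2t(\eta^2-\pi^2)}$ for $|\eta|>\pi+R/t$, and at most $e^{-R}e^{t(\eta^2-\pi^2)/2}$ for $|\eta|<\pi-R/t$. Hence $\|u-g\|_{t,\pi}\le1/8$, and
\[
\|P_t(u-g)\|_2\le\Lambda(t)/8\le\Lambda(T)/4 .
\]
Since $u=P_tu$, Lemma \ref{L:edge} now yields
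\[
\Lambda(T)/4\le\|P_tg\|_2\le C_R\,e^{\pi R}D_0\,(1+2\Lambda(T))^{1-\vartheta}.
\]
This is impossible for large $\Lambda(T)$. So \eqref{E:Z} holds, and Theorem \ref{T:TZ} gives (iv).
\end{proof}

\section{Further results and examples}\label{S:6}

Call $X$ a \emph{recovery set} if it has the equivalent properties of Theorem \ref{T:main}.

\begin{corollary}\label{C:basic}
Every separated sampling set for $\PW$ is a recovery set, and so is every separated set containing a recovery set. Every recovery set satisfies $D^-(X)\ge1$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{P:sampling} and Theorem \ref{T:TZ}. The second holds because each factor in \eqref{E:T} is at most $1$. For the third, let $J$ be an interval whose length is a multiple of $h$. Jensen's inequality and \eqref{E:T} give $\int_J\log|B_h|\le(C-\pi h)|J|$. Since $\int_\R\log|\tanh\frac{\pi x}{4h}|\,dx=-\pi h$ and $X$ is separated, we also have $\int_J\log|B_h|\ge-\pi h\,\#(X\cap J)-C_h$. Thus $D^-(X)\ge1-C/h$ for every $h\ge1$.
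\end{proof}

Riesz-basis sequences are described by the Muckenhoupt condition $A_2$ on the weight $w$ defined below \cite{Pa,LS}. Recall that the larger class $A_\infty$ consists of the weights for which
\begin{equation}\label{E:Ainf}
\frac1{|J|}\int_Jw\le C\exp\Big(\frac1{|J|}\int_J\log w\Big)\qquad\text{for all intervals }J,
\end{equation}
and that $\log w\in BMO$ for every such weight \cite{Gr}.

\begin{theorem}\label{T:Ainf}
Let $G$ be an entire function of exponential type $\pi$, real on $\R$, with $\int\log^+|G(x)|(1+x^2)^{-1}dx<\infty$. Suppose that its zeros are simple and form a separated set $X\subset\R$ with $\sup_x\dist(x,X)<\infty$. If
\[
w(x):=|G(x)|^2/\dist(x,X)^2
\]
belongs to $A_\infty$, then $X$ is a recovery set.
\end{theorem}

\begin{proof}
The function $\log|G(x+iy)|-\pi|y|$ is the Poisson integral of $\log|G|$ in each half-plane \cite{Lv}. The function $\log|G/B_h|$ is harmonic near the closed strip $|y|\le h$ and equals $\log|G|$ on its boundary. By the mean value property it grows at most polynomially in the strip, so it is the Poisson integral, for the strip, of its boundary values. Hence
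\[
e^{\pi h}|B_h(x)|=|G(x)|\exp\big(-(\kappa_h*\log|G|)(x)\big),\qquad x\in\R .
\]
Here $\kappa_h(x)=h^{-1}\kappa(x/h)$, and $\kappa$ is the convolution of $\frac12\sech\frac{\pi x}2$ with $\frac1{\pi(1+x^2)}$. Thus $\int\kappa=1$ and $0\le\kappa(x)\le C/(1+x^2)$.

The function $\kappa_h*\log\dist(\cdot,X)$ is bounded, uniformly in $h\ge1$. If $\log w\in BMO$, then on an interval $J$ of length $h$ the function $\kappa_h*\log w$ differs by a bounded amount from the mean of $\log w$ over $J$. Consequently, whenever $\log w\in BMO$,
\begin{equation}\label{E:Bw}
e^{2\pi h}|B_h(x)|^2\asymp\dist(x,X)^2\,w(x)\exp\Big(-\frac1h\int_J\log w\Big),\qquad x\in J,
\end{equation}
with constants independent of $J$ and of $h=|J|\ge1$. So \eqref{E:Ainf} implies \eqref{E:T}.
\end{proof}

Our last result shows that recovery sets coincide neither with the uniqueness sets nor with the sampling sets.

\begin{corollary}\label{C:examples}
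Let $X_0:=\{\pm(n-\frac14):n\ge1\}$ and $X_1:=X_0\cup\{0\}$.
\begin{enumerate}
\item[(a)] $X_0$ is a uniqueness set for $\PW$, but there is an $f\in\PW$ whose Gaussian interpolants on $X_0$ are unbounded in $L_2(\R)$ as $\lambda\to0^+$.
\item[(b)] $X_1$ is a recovery set, but it is not a sampling set for $\PW$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sets $X_0$ and $X_1$ are the zero sets of
\[
G_0(z):=\frac1{\Gamma(\frac34+z)\Gamma(\frac34-z)}\qquad\text{and}\qquad G_1(z):=zG_0(z).
\]
By the reflection formula and Stirling's formula, the corresponding weights satisfy $w_0(x)\asymp(1+|x|)^{-1}$ and $w_1(x)\asymp1+|x|$. As $w_1\in A_\infty$, Theorem \ref{T:Ainf} shows that $X_1$ is a recovery set.

We have $\log w_0\in BMO$, so \eqref{E:Bw} applies to $X_0$. It shows that the quantity in \eqref{E:T}, with $a=0$, is comparable to $\log h$ for large $h$. Thus $X_0$ fails \eqref{E:T}. Since $D^+(X_0)=1$, Theorem \ref{T:main} and the Uniform Boundedness Principle supply the function $f$ in (a). That $X_0$ is a uniqueness set is classical; see \cite{RY,Yo}.

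Finally, removing one element from a frame leaves either a frame or an incomplete system \cite{Yo}. If $X_1$ were a sampling set, then the uniqueness set $X_0$ would therefore be one as well. This contradicts (a) and Corollary \ref{C:basic}.
\end{proof}

\end{document}
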